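\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\mdfdefinestyle{boxed}{skipabove=6pt,skipbelow=6pt,backgroundcolor=black!5,hidealllines=true}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Lone}[1]{\|#1\|_1}
\newcommand{\cU}{\mathcal{U}(X)}
\newcommand{\cL}{\mathcal{L}_1(X)}
\newcommand{\xlow}{x^{\mathrm{low}}}
\newcommand{\xhigh}{x^{\mathrm{high}}}

\begin{document}

\title{Strong Duality for a Multiple-Good Monopolist\\ from First-Order Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the strong duality theorem of Daskalakis, Deckelbaum and Tzamos for the multiple-good monopoly problem. The proof covers the attainment of both optima and the dominance properties of the optimal transport plan. We maximize one smooth function of a finite menu of lotteries. The first-order conditions then yield an explicit feasible transport plan whose cost is arbitrarily close to the revenue of an explicit feasible mechanism. No separation, minimax or duality theorem is used, even in finite dimensions.
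\end{abstract}

\section{Introduction}\label{sec:intro}

We consider a monopolist who sells $n$ goods to one additive buyer, knows the distribution of the buyer's values, and wishes to maximize expected revenue. The main result of Daskalakis, Deckelbaum and Tzamos~\cite[Theorem~2]{DDT17} is that this problem has a strong dual, which is a transportation problem with a stochastic dominance constraint. Every optimal mechanism therefore has a transport plan that certifies its optimality.

The earlier proofs that we know obtain this plan from a duality theorem in a space of functions. We construct it by calculus in finitely many variables. We outline the argument below, and then compare it with earlier work.

\paragraph{Strong Duality.} The seller maximizes $\int u\,d\mu$ over convex, non-decreasing, $1$-Lipschitz utility functions $u$, where $\mu=\mu_+-\mu_-$ is a signed measure derived from the type distribution (Section~\ref{sec:setup}). To prove the duality theorem (restated as Theorem~\ref{thm:main} in Section~\ref{sec:duality}), it is enough to transport $\mu_+$ to a measure convexly dominated by $\mu_-$, at an $\ell_1$ cost no larger than the optimal revenue.

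\paragraph{Certificates from First-Order Conditions.} We cut the type space into small cells and assign a lottery and a price to each. The mass of $\mu_+$ in a cell takes the option of that cell, while the mass of $\mu_-$ chooses among all options by the logit rule. We select the menu that maximizes the rent of the first group minus the rent of the second.
\begin{itemize}
\item The first-order condition for the \emph{prices} splits $\mu_-$ into pieces with the same masses as the cells. By Jensen's inequality, this gives a feasible transport plan.
\item The first-order condition for the \emph{lotteries} is complementary slackness. It shows that the cost of the plan matches the revenue up to a small error.
\end{itemize}
One passage to the limit then produces both optimizers. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:example} carries out the construction for a single item.

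\paragraph{Related Work.} The proof in~\cite{DDT17} applies Fenchel--Rockafellar duality to a problem with two convex potentials. It then merges the potentials by showing that an $\ell_1$ transform preserves convexity and monotonicity. Kleiner and Manelli~\cite{KM19} gave a shorter proof through infinite-dimensional linear programming duality, which applies to general signed measures. Backhoff-Veraguas and Pammer~\cite[Theorem~6.1]{BP22} recovered and extended the result using the duality theorem for the weak transport problem of Gozlan et al.~\cite{GRST17}; see also~\cite{BPRS25,Pra25}. Kolesnikov et al.~\cite{KSTZ22} established strong duality for several bidders.

Our proof dispenses with the abstract duality theorem, and hence with the work of checking its hypotheses and translating its conclusion. It also needs no lemma on transforms or envelopes of convex functions, since our utility function is given by a formula that makes it feasible.

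Only the proof is claimed to be new, and its ingredients have precedents. The form of our certificate, which compares a point of $\mu_+$ with the mean of a piece of $\mu_-$, is the one in the weak transport literature cited above. The pairing of slopes with constraints on means appears in Armbruster's linear programming proof of Strassen's theorem~\cite{Arm16}. Matching prescribed masses by optimizing finitely many prices is the method of semi-discrete transport~\cite{AHA98}. Our smoothing is the logit model~\cite{McF74}, known in transport as entropic regularization~\cite{Cut13}. It has been applied to martingale and weak transport~\cite{DM18,CMS25} and to numerical menu design~\cite{DFNPR19}. Finally, proving duality by differentiating a regularized problem is an established idea. Examples are the log-sum-exp proof of Gordan's theorem in~\cite[Section~2.2]{BL06} and the penalization argument of Korman, McCann and Seis~\cite{KMS13}.

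\section{The Seller's Optimization Program}\label{sec:setup}

The buyer's type lies in a box $X=\prod_{j=1}^n[\xlow_j,\xhigh_j]\subset\mathbb{R}^n_{\ge0}$. It has a probability density $f$ that is continuous and differentiable with bounded derivatives. We use the notation of~\cite{DDT17}:
\begin{itemize}
\item $\cU$ consists of the continuous, convex, coordinatewise non-decreasing real functions on $X$.
\item $\cL$ consists of the functions with $u(x)-u(y)\le\Lone{x-y}$ for all $x,y\in X$.
\end{itemize}

\begin{definition}[Transformed measure]
With $\hat n$ the outer unit normal to $\partial X$, the \emph{transformed measure} of $f$ is the signed measure $\mu$ on $X$ determined by
\[
\int_X u\,d\mu=u(\xlow)+\int_{\partial X}u(x)f(x)(x\cdot\hat n)\,dx-\int_X u(x)\bigl(\nabla f(x)\cdot x+(n+1)f(x)\bigr)\,dx .
\]
\end{definition}

The optimal revenue of an incentive compatible and individually rational mechanism is the supremum of $\int u\,d\mu$ over $u\in\cU\cap\cL$~\cite[Theorem~1]{DDT17}. This explains the interest of the program, but is not used in our proof. We need only that $\mu$ is finite and that $\mu(X)=0$. The latter holds because the divergence theorem, applied to $f(x)x$, gives $\mu(X)=1-\int_X f$.

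\section{The Strong Duality Theorem}\label{sec:duality}

\subsection{Measure-Theoretic Preliminaries}

All measures are finite Borel measures on compact subsets of Euclidean space, and so are Radon. We write $\mu_+,\mu_-$ for the positive and negative parts of $\mu$, and $\mu|_C$ for its restriction to a set $C$. The set of non-negative measures on $X\times X$ is $\Gamma_+(X\times X)$, and the marginals of such a measure $\gamma$ are $\gamma_1$ and $\gamma_2$.

\begin{definition}[Convex dominance]
For signed measures $\alpha,\beta$ on $X$, we write $\alpha\succeq_{cvx}\beta$ if $\int v\,d\alpha\ge\int v\,d\beta$ for every $v\in\cU$.
\end{definition}

Besides calculus and Jensen's inequality, we use two textbook compactness facts. They are needed only to show that the optima are attained.
\begin{itemize}
\item (Arzel\`a--Ascoli) A sequence in $\cL$ whose members vanish at $\xlow$ has a uniformly convergent subsequence.
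\item (Prokhorov) A sequence of probability measures on $X\times X$ has a subsequence that converges weakly to a probability measure, meaning that the integrals of every continuous function converge.
\end{itemize}

\subsection{Mechanism Design Duality}

\begin{theorem}[Strong Duality Theorem~\cite{DDT17}]\label{thm:main}
Let $\mu$ be a signed measure on $X$ with $\mu(X)=0$, such as the transformed measure of $f$. Then
\begin{equation}\label{eq:duality}
\sup_{u\in\cU\cap\cL}\int_X u\,d\mu=\inf_{\substack{\gamma\in\Gamma_+(X\times X)\\ \gamma_1-\gamma_2\succeq_{cvx}\mu}}\int_{X\times X}\Lone{x-y}\,d\gamma(x,y),
\end{equation}
and both optima are attained. Moreover, some minimizer $\gamma^*$ satisfies $\gamma_1^*=\mu_+$ and $\gamma_2^*\preceq_{cvx}\mu_-$. In particular, $\gamma_1^*\succeq_{cvx}\mu_+$ and $\gamma_1^*(X)=\gamma_2^*(X)=\mu_+(X)$.
\end{theorem}

One inequality takes a single line, exactly as in~\cite{DDT17}.

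\begin{lemma}[Weak Duality]\label{lem:weak}
If $u$ and $\gamma$ are feasible for the two sides of~\eqref{eq:duality}, then $\int u\,d\mu\le\int\Lone{x-y}\,d\gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Using first $u\in\cU$ and then $u\in\cL$,
\[
\int u\,d\mu\le\int u\,d(\gamma_1-\gamma_2)=\int\bigl(u(x)-u(y)\bigr)\,d\gamma\le\int\Lone{x-y}\,d\gamma.\qedhere
\]
\end{proof}

\section{Closing the Duality Gap}\label{sec:proof}

If $\mu=0$, then $u=0$ and $\gamma=0$ prove Theorem~\ref{thm:main}. Otherwise, since the statement is unchanged when $\mu$ and $\gamma$ are multiplied by the same positive number, we may assume that $\mu_+$ and $\mu_-$ are probability measures. We do so throughout this section.

\subsection{A Nearly Tight Pair}

\begin{lemma}\label{lem:gap}
For every $\epsilon>0$ there exist $u\in\cU\cap\cL$ and $\gamma\in\Gamma_+(X\times X)$ with
\[
\gamma_1=\mu_+,\qquad \gamma_2\preceq_{cvx}\mu_-,\qquad \int\Lone{x-y}\,d\gamma\le\int u\,d\mu+2\epsilon .
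\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Partition $X$ into finitely many Borel cells of $\ell_1$ diameter at most $\epsilon$. Let $C_1,\dots,C_N$ be the cells with $m_i=\mu_+(C_i)>0$. Let $x_i=\frac1{m_i}\int_{C_i}x\,d\mu_+\in X$ be the mean of $\mu_+$ on $C_i$, which is within distance $\epsilon$ of every point of $C_i$. Set $\tau=\epsilon/N$.

\medskip\noindent\textbf{Step (i): The menu.}
Given lotteries $p_1,\dots,p_N\in[0,1]^n$ and prices $t_1,\dots,t_N\in\mathbb{R}$, define
\[
w_i(x)=p_i\cdot x-t_i,\qquad u=\tau\log\sum_{i}e^{w_i/\tau},\qquad q_i=e^{(w_i-u)/\tau}.
\]
The functions $q_i$ are positive and sum to $1$. The gradient of $u$ is $\sum_iq_ip_i\in[0,1]^n$, and its Hessian is $1/\tau$ times the covariance matrix of the $p_i$ under the weights $q_i$. Hence $u\in\cU\cap\cL$. Since $u-w_i=\tau\log(1/q_i)$ and $0\le q_i\log(1/q_i)\le1$, we also have
\begin{equation}\label{eq:sandwich}
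\max_i w_i\;\le\; u\;\le\;\sum_iq_iw_i+\epsilon .
\end{equation}

We choose the menu to maximize the smooth function
\[
\Phi(p,t)=\sum_im_iw_i(x_i)-\int u\,d\mu_- .
\]
To see that a maximizer exists, note that adding one constant to all prices leaves $\Phi$ unchanged, so we may search among menus with $\min_it_i=0$. For these $u\ge0$ on $X$, and so $\Phi\le\Lone{\xhigh}-\sum_im_it_i$, which tends to $-\infty$ as $\max_it_i\to\infty$.

\medskip\noindent\textbf{Step (ii): The first-order conditions.}
As $u$ is smooth in $(p,t,x)$ and $X$ is compact, we can differentiate under the integral:
\[
\frac{\partial\Phi}{\partial t_i}=\int q_i\,d\mu_--m_i,\qquad \nabla_{p_i}\Phi=m_ix_i-\int x\,q_i(x)\,d\mu_-(x).
\]
The first expression vanishes at the maximizer, so $q_i\,d\mu_-/m_i$ is a probability measure. Let $z_i\in X$ be its mean. The second expression then equals $m_i(x_i-z_i)$. Therefore $p_i$ is $1$ in each coordinate where $x_i-z_i$ is positive, and $0$ in each coordinate where it is negative. Writing $y_i\in X$ for the coordinatewise minimum of $x_i$ and $z_i$, we get
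\begin{equation}\label{eq:slack}
w_i(x_i)-w_i(z_i)=p_i\cdot(x_i-z_i)=\Lone{x_i-y_i}.
\end{equation}

\medskip\noindent\textbf{Step (iii): The transport plan.}
Send the mass of $\mu_+$ in $C_i$ to the point $y_i$; that is, let $\gamma=\sum_i\mu_+|_{C_i}\otimes\delta_{y_i}$. Then $\gamma_1=\mu_+$. For $v\in\cU$, monotonicity and Jensen's inequality give
\[
\int v\,d\gamma_2=\sum_im_iv(y_i)\le\sum_im_iv(z_i)\le\sum_i\int v\,q_i\,d\mu_-=\int v\,d\mu_-,
\]
so $\gamma_2\preceq_{cvx}\mu_-$. Finally, using~\eqref{eq:sandwich}, the fact that each $w_i$ is affine, \eqref{eq:slack}, and the triangle inequality, in that order,
\begin{align*}
\int u\,d\mu+\epsilon&\ge\sum_i\Bigl(\int_{C_i}w_i\,d\mu_+-\int w_i\,q_i\,d\mu_-\Bigr)=\sum_im_i\bigl(w_i(x_i)-w_i(z_i)\bigr)\\
&=\sum_im_i\Lone{x_i-y_i}\ge\int\Lone{x-y}\,d\gamma-\epsilon.\qedhere
\end{align*}
\end{proof}

\begin{mdframed}[style=boxed]
\textbf{Interpretation of the Construction:} Type $x$ gets utility $w_i(x)$ from option $i$, and the logit rule selects that option with probability $q_i(x)$. The prices clear a market: each option attracts as much negative mass as its cell holds positive mass. The positive mass is then matched to this negative mass in three moves. It travels down from $x_i$ to $y_i$, only along goods that the option allocates with certainty. It travels up from $y_i$ to $z_i$, only along goods that the option withholds. It then spreads around its mean $z_i$. The dual program charges for the first move alone.
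\end{mdframed}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $(u^k,\gamma^k)$ be the pair given by Lemma~\ref{lem:gap} for $\epsilon=1/k$. Since $\mu(X)=0$, we may subtract a constant from $u^k$ so that $u^k(\xlow)=0$. Along a subsequence, $u^k\to u^*$ uniformly and $\gamma^k\to\gamma^*$ weakly.

The set $\cU\cap\cL$ is closed under uniform limits, so it contains $u^*$. The three conclusions of Lemma~\ref{lem:gap} are equalities or weak inequalities between integrals of continuous functions, so they pass to the limit:
\[
\gamma_1^*=\mu_+,\qquad\gamma_2^*\preceq_{cvx}\mu_-,\qquad\int\Lone{x-y}\,d\gamma^*\le\int u^*\,d\mu .
\]
The first two give $\gamma_1^*-\gamma_2^*\succeq_{cvx}\mu$, so $\gamma^*$ is feasible. The third, together with Lemma~\ref{lem:weak}, shows that $u^*$ and $\gamma^*$ are both optimal and have the same value. \qed

\section{A Single-Item Example}\label{sec:example}

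Let one item have a value uniform on $[0,1]$. Then $\mu_+=\delta_0+\delta_1$, and $\mu_-$ is twice Lebesgue measure. We apply the construction to $\mu/2$. For $\epsilon<1$ there are two cells of positive mass, with $x_1=0$, $x_2=1$ and $m_1=m_2=\frac12$.

Both means $z_i$ lie in $(0,1)$, so the condition on the lotteries forces $p_1=0$ and $p_2=1$. The condition on the prices is $\int_0^1q_2\,dx=\frac12$. Since $q_2$ is a logistic curve centered at $t_2-t_1$, this forces $t_2-t_1=\frac12$.

As $\epsilon\to0$, the normalized utility tends to $u^*(x)=\max\{0,x-\frac12\}$, which is the posted price $\frac12$. At the same time $y_1=0$ and $y_2=z_2\to\frac34$. Undoing the scaling, we obtain the certificate $\gamma^*=\delta_{(0,0)}+\delta_{(1,3/4)}$. Its cost is $\frac14$, the revenue of that price.

\section{Conclusions}

We derived strong duality for the multiple-good monopolist from the first-order conditions of one smooth problem over finite menus. The conditions on prices give dual feasibility, and the conditions on lotteries give complementary slackness. The mechanism and the transport plan are exactly feasible at every level of precision, so the equality of the two optimal values requires only calculus and Jensen's inequality. Compactness of functions and of measures enters once, at the end, to attain the optima.

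\end{document}
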